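\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{condition}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\tM{\mathbf{M}}
\def\W{\mathcal{W}}
\def\D{\mathcal{D}}
\def\R{\mathbb{R}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\Q{\mathbf{Q}}
\def\EQ{\mathbf{E}_{\mathbf{Q}}}
\def\T{\mathbb{T}}
\def\UH{\mathbb{U}}
\def\L{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\en{\mathcal{E}}
\def\d{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title[Conditioned BRW: a short proof]{Branching random walk conditioned on a low minimum or a large martingale limit: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

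\begin{abstract}
Chen, de Raph\'elis and Ma found the limit law of a non-boundary branching random walk seen from its global minimum, given that this minimum is very low or that the additive martingale has a very large limit. We give a short proof of their theorems, under the same assumptions and including the right tail of the derivative martingale limit. We grow the tree backwards from its lowest particle, so that the point process and both rescaled martingale limits converge almost surely. One renewal lemma turns this into the conditional limit theorem. The change from one conditioning to the other rests on a reverse H\"older inequality for the weights of the tree.
\end{abstract}

\keywords{Branching random walk, global minimum, additive and derivative martingales, renewal theorem.}

\maketitle

\section{Introduction: Model and Results}

\subsection{Branching random walk}
Let $\L$ be a point process on $\R$. Attach an independent copy $\L_u$ of it to each word $u$ in $\UH=\bigcup_{n\ge0}\{1,2,\dots\}^n$. The empty word $\rho$ is a particle at position $V(\rho)=0$. A particle $u$ has one child $ui$ for each atom of $\L_u$, the atoms being listed in non-decreasing order, and $V(ui)-V(u)$ is the $i$-th atom. We write $\T$ for the tree of particles together with their displacements, $\P$ for its law, and $|u|$ for the generation of $u$. The relation $v\le u$ means that $v$ is $u$ or an ancestor of $u$. Set
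\[
\psi(t):=\ln\E\Big[\sum_{|u|=1}e^{-tV(u)}\Big]\in(-\infty,\infty].
\]
The hypotheses are those of Chen, de Raph\'elis and Ma \cite{CdRM24}.

\begin{condition}\label{A1}
$\psi(0)>0$, $\psi(1)=0$, and $\E[\sum_{|u|=1}V(u)e^{-V(u)}]$ converges absolutely and is positive.
\end{condition}
\begin{condition}\label{A2}
The number $\kappa:=\inf\{t>1:\psi(t)=0\}$ belongs to $(1,\infty)$.
\end{condition}
\begin{condition}\label{A3}
$\L$ is non-lattice. We use only that there is no $d>0$ such that $\L$ is a.s.\ carried by $d\mathbb Z$.
\end{condition}
\begin{condition}\label{A4}
For some $\delta_0>0$, the function $\psi$ is finite on $[1-\delta_0,\kappa+\delta_0]$ and $\sum_{|u|=1}(1+|V(u)|)e^{-V(u)}$ belongs to $L^{\kappa+\delta_0}$.
\end{condition}

By convexity, $\psi<0$ on $(1,\kappa)$, $\psi'(1)<0<\psi'(\kappa)$ and $\psi''(\kappa)>0$. We fix once and for all
\[
p:=\kappa+\delta_0,\qquad m:=\psi'(\kappa),\qquad \lambda:=\frac{\psi'(\kappa)-\psi'(1)}{\psi'(\kappa)},\qquad \theta\in(1,\kappa\wedge2).
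\]
The additive and derivative martingales are
\[
W_n:=\sum_{|u|=n}e^{-V(u)},\qquad D_n:=\sum_{|u|=n}\big(-V(u)-\psi'(1)n\big)e^{-V(u)}.
\]
They converge a.s.\ and in $L^\theta$ to limits $W_\infty$ and $D_\infty$ (Proposition \ref{prop:series}). Since
\begin{equation}\label{eq:theta}
\E\Big[\sum_{u\in\T}e^{-\theta V(u)}\Big]=\sum_{n\ge0}e^{n\psi(\theta)}<\infty,
\end{equation}
only finitely many particles lie below any given level. So the global minimum $\tM:=\min_{u\in\T}V(u)\le0$ is attained. Order the particles by position, then by generation, then lexicographically, and call the first one $u^*$. Only $|u^*|$, the earliest generation that visits $\tM$, enters the results. Put
\[
\en^{\tM}:=\sum_{u\in\T}\delta_{V(u)-\tM},\quad \W^{\tM}:=e^{\tM}W_\infty,\quad \D^{\tM}:=e^{\tM}D_\infty,\quad g_z(n):=\sqrt{\frac mz}\Big(n-\frac zm\Big).
\]

The power tail of $W_\infty$ goes back to Guivarc'h \cite{Gui90} and Liu \cite{Liu00}. The exponential tail of $\tM$ was obtained by Jelenkovi\'c and Olvera-Cravioto \cite{JO15} through implicit renewal theory, and by Basrak, Conroy, Olvera-Cravioto and Palmowski \cite{BCOP20} through a spine and Markov renewal theory. Madaule \cite{Mad16} studied a martingale limit by way of the global minimum in the boundary case; see Enriquez, Sabot and Zindy \cite{ESZ09} for a related approach to perpetuities. In the present setting, Chen and de Raph\'elis \cite{CdR20} found the limit law of $(\W^{\tM},\tM+z)$ given $\tM\le-z$. The four theorems below are due to Chen, de Raph\'elis and Ma \cite{CdRM24}, and keep the numbers they have there. Our contribution is a simpler proof.

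The first theorem locates the minimum when a martingale limit is large. Its second bound is a variant of a moment estimate in \cite[Section 3]{CdRM24}.

\begin{thm}\label{thm:1}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A4}, there is $C_*<\infty$ such that, for all $z\ge0$,
\begin{align}
\P\big(W_\infty>x,\ |\tM+\ln x|>z\big)&\le C_*e^{-(\kappa\wedge\delta_0)z}x^{-\kappa},&&x\ge1,\label{eq:loc1}\\
\P\big(W_\infty\ge x\text{ or }|D_\infty|\ge x\ln x;\ \tM+\ln x>z\big)&\le C_*e^{-\delta_0z}x^{-\kappa},&&x\ge e.\label{eq:loc2}
\end{align}
\end{thm}

The main theorem describes the process given a low minimum. Point measures carry the vague topology.

\begin{thm}\label{thm:2}
Under Assumptions \ref{A1}--\ref{A4}, $\P(\tM\le-z)\sim c_{\tM}e^{-\kappa z}$ as $z\to\infty$, for some $c_{\tM}\in(0,\infty)$. Moreover, under $\P(\,\cdot\mid\tM\le-z)$,
\[
\Big(\en^{\tM},\ g_z(|u^*|),\ \frac{\D^{\tM}}{|u^*|},\ \W^{\tM},\ \tM+z\Big)\Longrightarrow\big(\en_\infty,\ G,\ (\psi'(\kappa)-\psi'(1))Z,\ Z,\ -U\big).
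\]
Here $\en_\infty$ is a locally finite point process on $\R_+$ and $0<Z<\infty$ a.s. The variable $G$ is centred Gaussian with variance $\psi''(\kappa)/\psi'(\kappa)^2$, and $U$ is exponential with mean $1/\kappa$. The three objects $(\en_\infty,Z)$, $G$ and $U$ are independent.
\end{thm}

Together, these two results give the tails of the martingale limits. Let $\gamma(0):=c_{\tM}$, and $\gamma(a):=c_{\tM}\E[(1\wedge (Z/a))^\kappa]$ for $a>0$.

\begin{thm}\label{thm:3}
Under Assumptions \ref{A1}--\ref{A4}, $C_0:=c_{\tM}\E[Z^\kappa]$ is finite. For each $a\ge0$, as $x\to\infty$,
\begin{gather*}
\P(W_\infty\ge ax,\ e^{-\tM}\ge x)\sim\gamma(a)x^{-\kappa},\\
\P(W_\infty\ge x)\sim C_0x^{-\kappa},\qquad \P(D_\infty\ge x)\sim C_0\lambda^\kappa\frac{(\ln x)^\kappa}{x^\kappa}.
\end{gather*}
\end{thm}

They also give the limit law when $W_\infty$ is large.

\begin{thm}\label{thm:4}
Let Assumptions \ref{A1}--\ref{A4} hold. Under $\P(\,\cdot\mid W_\infty\ge x)$, as $x\to\infty$,
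\[
\Big(\en^{\tM},\ \frac{W_\infty}{x},\ \frac{D_\infty}{x\ln x},\ \tM+\ln x\Big)\Longrightarrow\big(\widehat\en_\infty,\ e^U,\ \lambda e^U,\ \ln\widehat Z-U\big).
\]
The pair $(\widehat\en_\infty,\widehat Z)$ is independent of $U$, and its law is that of $(\en_\infty,Z)$ biased by $Z^\kappa/\E[Z^\kappa]$.
\end{thm}

\begin{rem}[What is simpler]
The only earlier proof of the full theorems that we know is that of \cite{CdRM24}. It truncates the tree near $u^*$ and bounds each error uniformly in $z$. This takes a second moment argument, tightness and truncation lemmas, a localisation of $|u^*|$, ladder estimates and a local limit theorem. None of these is needed here. We put the trees seen from $u^*$, for all values of $|u^*|$, on one probability space, and Lemma \ref{lem:renewal} asks only for almost sure convergence on that space, with no rate. The limit is explicit, see \eqref{eq:explicit}. For Theorem \ref{thm:1}, Lemma \ref{lem:killed} replaces the induction on the exponent and the separate case analyses for $W_n$ and $D_n$.
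\end{rem}

\begin{rem}[What is borrowed]
Marking the lowest particle, tilting and reversing time is the approach of \cite{Mad16,CdR20,CdRM24}, based on Lyons' spine \cite{Lyo97}. Growing the reversed process on a single probability space is an idea of Berestycki, Brunet, Cortines and Mallein \cite{BBCM18} and Luo \cite{Luo24}, who treat large deviations of the extremal position at a fixed time. Lemmas \ref{lem:mto} and \ref{lem:as}(i) are all-generation analogues of results in \cite[Section 2]{Luo24}. Lemma \ref{lem:renewal}(ii) combines the classical asymptotic independence of passage time and overshoot \cite{Sie75} with mixing in the sense of R\'enyi \cite{Ren58}. Passing from the exponent $\theta$ to $2\theta$ by a martingale inequality is a standard step for weighted branching processes, see e.g.\ \cite{AK10}. The deduction in Section \ref{sec:5} follows the plan of \cite{CdRM24}.
\end{rem}

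We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $x,y,z$ and of any truncation parameter, and $\|\cdot\|_q$ for the $L^q$ norm. No result on branching random walks is quoted. Beyond basic probability, we use two renewal theorems and two martingale inequalities, which are stated in the appendix.

Section \ref{sec:2} constructs the backward tree and states the renewal lemma. Sections \ref{sec:3} and \ref{sec:4} prove Theorems \ref{thm:1} and \ref{thm:2}; the latter needs from Section \ref{sec:3} only the convergence of the two martingales. Section \ref{sec:5} deduces Theorems \ref{thm:3} and \ref{thm:4}. The appendix proves Lemmas \ref{lem:renewal} and \ref{lem:burk}.

\section{Change of Measure and Backward Spinal Decomposition}\label{sec:2}

We view $\T$ as a plane tree whose edges carry displacements. In any such tree, $V$ is measured from the root. For a child $v$ of the root, let $\beta(\T,v)$ be the tree $\T$ with $v$ marked and all strict descendants of $v$ deleted. We call it a \emph{block}. Since $\psi(\kappa)=0$, the formula
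\begin{equation}\label{eq:block}
\EQ[F(\beta)]:=\E\Big[\sum_{|v|=1}e^{-\kappa V(v)}F\big(\beta(\T,v)\big)\Big]
\end{equation}
defines the law of a random block $\beta$.

Under $\Q$, let $\T_0,\beta_1,\beta_2,\dots$ be independent, where $\T_0$ has law $\P$ and each $\beta_n$ has law \eqref{eq:block}. Call $o$ the root of $\T_0$. For $n\ge1$, build $\T_n$ by identifying the root of $\T_{n-1}$ with the marked vertex of $\beta_n$. Thus $\T_0\subset\T_1\subset\cdots$, and each step gives $o$ one more ancestor.

Let $-X_n$ be the displacement of the marked vertex of $\beta_n$, and let $S_n:=X_1+\dots+X_n$, with $S_0=0$. In $\T_n$, the vertex $o$ has generation $n$ and position $-S_n$. By \eqref{eq:block},
\[
\EQ[e^{tX_1}]=e^{\psi(\kappa+t)}.
\]
So the steps of the random walk $S$ have mean $m>0$, variance $\psi''(\kappa)$, and moments of all orders. Under Assumption \ref{A3} they are non-arithmetic.

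\subsection{Many-to-one formula and renewal estimates}

\begin{lem}[Many-to-one]\label{lem:mto}
For every $n\ge0$ and every measurable $F\ge0$,
\[
\E\Big[\sum_{|u|=n}F(\T,u)\Big]=\EQ\big[e^{-\kappa S_n}F(\T_n,o)\big].
\]
In particular, the law of $\T_n$ is absolutely continuous with respect to $\P$.
\end{lem}

\begin{proof}
The case $n=0$ is the definition of $\T_0$. For $n\ge1$, group the particles $u$ according to their ancestor $v$ in generation one. The subtree rooted at $v$ has law $\P$ and is independent of $\beta(\T,v)$. By induction, the sum over $u$ replaces this subtree by $(\T_{n-1},o)$, with weight $e^{-\kappa S_{n-1}}$. By \eqref{eq:block}, the sum over $v$ then replaces $\beta(\T,v)$ by $\beta_n$, with weight $e^{-\kappa X_n}$.
\end{proof}

The next lemma holds all the renewal theory we need. It is proved in Appendix \ref{app:renewal}.

\begin{lem}\label{lem:renewal}
{\rm(i)} The variables $\#\{n\ge0:S_n\in[y,y+1]\}$, $y\in\R$, are bounded in $L^2(\Q)$.

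{\rm(ii)} Let Assumption \ref{A3} hold. Let $Y_n$ be uniformly bounded measurable functions of $(\T_0,\beta_1,\beta_2,\dots)$ that converge $\Q$-a.s.\ to $Y$. Let $\phi$ be bounded and Lipschitz, and let $f$ be piecewise continuous with $|f(t)|\le Ce^{-\kappa t}\ind{t\ge0}$. Then, with $G$ as in Theorem \ref{thm:2},
\[
\lim_{z\to\infty}\EQ\Big[\sum_{n\ge0}Y_n\,\phi(g_z(n))\,f(S_n-z)\Big]=\EQ[Y]\;\E[\phi(G)]\;\frac1m\int_0^\infty f(t)\d t .
\]
\end{lem}

Lemma \ref{lem:mto} and part (i), summed over unit intervals, give for all $y\in\R$
\begin{gather}
\P(\tM\le-y)\le\E\Big[\sum_{u\in\T}\ind{V(u)\le-y}\Big]=\EQ\Big[\sum_{n\ge0}e^{-\kappa S_n}\ind{S_n\ge y}\Big]\lesssim e^{-\kappa y},\label{eq:first1}\\
\E\Big[\sum_{u\in\T}e^{-pV(u)}\ind{V(u)\ge-y}\Big]=\EQ\Big[\sum_{n\ge0}e^{\delta_0S_n}\ind{S_n\le y}\Big]\lesssim e^{\delta_0y}.\label{eq:first2}
\end{gather}

\section{Proof of Theorem \ref{thm:1}}\label{sec:3}

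We reveal the tree one vertex at a time. Enumerate $\UH$ so that parents come before their children, for instance by increasing sum of letters. Call a family $c=(c_u)_{u\in\UH}$ \emph{predictable} if each $c_u$ is a function of $(\L_v)_{v<u}$, and write $|c|_r:=(\sum_u|c_u|^r)^{1/r}$. The classical martingale inequalities take the following form (Appendix \ref{app:mart}).

\begin{lem}\label{lem:burk}
Let $q>1$, and let $c$ be predictable with $|c|_{q\wedge2}\in L^q$. Let $\zeta_u=\zeta(\L_u)$ be centred and in $L^q$. Then $\sum_uc_u\zeta_u$ converges unconditionally in $L^q$, and a.s.\ along the enumeration. For a constant $K_q$ depending only on $q$,
\[
\Big\|\sum_uc_u\zeta_u\Big\|_q\le K_q\,\|\zeta_\rho\|_q\,\big\||c|_{q\wedge2}\big\|_q .
\]
\end{lem}

Define predictable families by $a_u:=e^{-V(u)}$ and $\ell_u:=-V(u)-\psi'(1)|u|$ for $u\in\T$, and $a_u=\ell_u=0$ otherwise. Let $(\xi_u,\xi'_u)$ be the copy of $(W_1-1,D_1)$ computed from $\L_u$. Both variables are centred, and they lie in $L^p$ by Assumption \ref{A4}.

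\begin{prop}\label{prop:series}
The martingales $W_n$ and $D_n$ converge a.s.\ and in $L^\theta$ to
\[
W_\infty=1+\sum_ua_u\xi_u,\qquad D_\infty=\sum_ua_u\xi'_u+\sum_ua_u\ell_u\xi_u .
\]
\end{prop}

\begin{proof}
Grouping children by their parent gives $W_{n+1}-W_n=\sum_{|u|=n}a_u\xi_u$ and $D_{n+1}-D_n=\sum_{|u|=n}a_u(\xi'_u+\ell_u\xi_u)$. Since $\psi(\theta)<0$, we can fix $\varepsilon>0$ so small that
\begin{equation}\label{eq:exp}
\E\Big[\sum_ua_u^\theta e^{\varepsilon|\ell_u|}\Big]\le\sum_{n\ge0}\Big(e^{n[\psi(\theta+\varepsilon)-\varepsilon\psi'(1)]}+e^{n[\psi(\theta-\varepsilon)+\varepsilon\psi'(1)]}\Big)<\infty .
\end{equation}
Lemma \ref{lem:burk} with $q=\theta$ now gives convergence in $L^\theta$. For martingales this implies a.s.\ convergence.
\end{proof}

The one substantial estimate concerns the weights of the process killed below $-y$.

\begin{lem}\label{lem:killed}
For $y\ge0$, let $b_u:=a_u\ind{V(v)\ge-y\text{ for all }v\le u}$. Then $\E[|b|_\theta^p]\lesssim e^{\delta_0y}$.
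\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:1}, given Lemma \ref{lem:killed}]
Let $y:=\ln x-z$. We first bound probabilities on the event $\{\tM>-y\}$. This event is empty if $y<0$, so assume $y\ge0$. On it, $a_u=b_u$ for all $u$.

As $|b|_{p\wedge2}\le|b|_\theta$, Lemmas \ref{lem:burk} and \ref{lem:killed} show that $1+\sum_ub_u\xi_u$ has $p$-th absolute moment $\lesssim e^{\delta_0y}$. By Markov's inequality,
\begin{equation}\label{eq:Wbound}
\P(W_\infty\ge x,\ \tM>-y)\lesssim x^{-p}e^{\delta_0y}=x^{-\kappa}e^{-\delta_0z}.
\end{equation}
Also $\P(\tM\le-\ln x-z)\lesssim x^{-\kappa}e^{-\kappa z}$ by \eqref{eq:first1}, for every $z\ge0$. This proves \eqref{eq:loc1}.

Now let $x\ge e$, $t:=(2p/\varepsilon)\ln x$ and $\widetilde D:=\sum_ua_u\ell_u\ind{|\ell_u|>t}\xi_u$. Lemma \ref{lem:burk} with $q=\theta$ and \eqref{eq:exp} give $\E[|\widetilde D|^\theta]\lesssim e^{-\varepsilon t/2}=x^{-p}$. On $\{\tM>-y\}$,
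\[
D_\infty-\widetilde D=\sum_ub_u\xi'_u+\sum_ub_u\ell_u\ind{|\ell_u|\le t}\xi_u .
\]
By Lemmas \ref{lem:burk} and \ref{lem:killed}, the right side has $p$-th absolute moment $\lesssim(\ln x)^pe^{\delta_0y}$. Therefore
\begin{align*}
\P(|D_\infty|\ge x\ln x,\ \tM>-y)&\le\P(|\widetilde D|\ge1)+\P\big(|D_\infty-\widetilde D|\ge\tfrac12x\ln x,\ \tM>-y\big)\\
&\lesssim x^{-p}e^{\delta_0y}.
\end{align*}
With \eqref{eq:Wbound}, this proves \eqref{eq:loc2}.
\end{proof}

\subsection{A reverse H\"older inequality: proof of Lemma \ref{lem:killed}}
Put $N(r):=\||b|_r\|_p$. By \eqref{eq:first2}, $N(p)^p\lesssim e^{\delta_0y}$. It is thus enough to show that
\[
N(\theta)\lesssim N(p).
\]
By monotone convergence, we may set $b_u=0$ outside the first $k\ge1$ words of the enumeration, provided the constant does not depend on $k$. Since $b_\rho=1$ and $b_u\le e^y$, we then have $1\le N(r)<\infty$ for every $r$.

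Let $\eta_u:=\int e^{-\theta x}\L_u(\mathrm dx)$. It has mean $e^{\psi(\theta)}<1$, and it lies in $L^{p/\theta}$ because $\eta_\rho\le W_1^\theta$. The sum of $b_v^\theta$ over the children $v$ of $u$ is at most $b_u^\theta\eta_u$. Hence $|b|_\theta^\theta\le1+\sum_ub_u^\theta\eta_u$, that is,
\[
\big(1-e^{\psi(\theta)}\big)\,|b|_\theta^\theta\le1+\sum_ub_u^\theta\big(\eta_u-e^{\psi(\theta)}\big).
\]
Take $L^{p/\theta}$ norms and apply Lemma \ref{lem:burk} with $q=p/\theta$. This gives $N(\theta)^\theta\lesssim1+N(r)^\theta\le2N(r)^\theta$, where $r:=p\wedge2\theta$. As $\theta<r\le p$, we can write $1/r=(1-\alpha)/\theta+\alpha/p$ with $\alpha\in(0,1]$. H\"older's inequality, first for the sum and then for the expectation, yields
\[
N(\theta)\lesssim N(r)\le N(\theta)^{1-\alpha}N(p)^\alpha .
\]
Dividing by $N(\theta)^{1-\alpha}$ finishes the proof. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:4}

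\subsection{Almost sure limits in the backward tree}
The counterparts of $\en^{\tM}$, $\W^{\tM}$ and $\D^{\tM}$ in the tree $\T_n$ seen from $o$ are
\[
\en_n:=\sum_{v\in\T_n}\delta_{V(v)-V(o)},\qquad Z_n:=e^{-S_n}W_\infty(\T_n),\qquad Z'_n:=e^{-S_n}D_\infty(\T_n).
\]
They are a.s.\ well defined, by the absolute continuity in Lemma \ref{lem:mto}. Let $A_n$ be the event that $o$ is the vertex $u^*$ of $\T_n$.

Passing from $\T_n$ to $\T_{n+1}$ changes neither the relative positions nor the order of the vertices of $\T_n$. So $\en_n$ increases to a measure $\en_*$, and $A_n$ decreases to an event $A$. On $A$, the measure $\en_*$ is carried by $\R_+$.

\begin{lem}\label{lem:as}
The following hold $\Q$-a.s.
\begin{enumerate}
\item[(i)] $\en_*((-\infty,t])<\infty$ for all $t$. In particular $\en_n\to\en_*$ vaguely.
\item[(ii)] $Z_n$ converges to a limit $Z_*\in(0,\infty)$.
\item[(iii)] $Z'_n/n\to(m-\psi'(1))Z_*$.
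\end{enumerate}
\end{lem}

We first deduce the theorem, and prove the lemma in Section \ref{sec:as}.

\subsection{Conditioning on a low minimum: proof of Theorem \ref{thm:2}}
Let $h$ and $\chi$ be bounded and continuous, let $\phi$ be bounded and Lipschitz, and set $f(t):=e^{-\kappa t}\chi(-t)\ind{t\ge0}$. For $z>0$, sum over the possible values of $u^*$ and apply Lemma \ref{lem:mto}:
\begin{multline*}
e^{\kappa z}\,\E\Big[h\Big(\en^{\tM},\frac{\D^{\tM}}{|u^*|},\W^{\tM}\Big)\phi\big(g_z(|u^*|)\big)\chi(\tM+z);\ \tM\le-z\Big]\\
=\EQ\Big[\sum_{n\ge1}\mathbf 1_{A_n}h\Big(\en_n,\frac{Z'_n}{n},Z_n\Big)\,\phi(g_z(n))\,f(S_n-z)\Big].
\end{multline*}
By Lemma \ref{lem:as}, the bounded sequence $Y_n:=\mathbf 1_{A_n}h(\en_n,Z'_n/n,Z_n)$ converges a.s. By Lemma \ref{lem:renewal}(ii), the expression above therefore tends to
\begin{equation}\label{eq:limit}
\frac1{\kappa m}\,\EQ\big[\mathbf 1_A\,h\big(\en_*,(m-\psi'(1))Z_*,Z_*\big)\big]\;\E[\phi(G)]\;\E[\chi(-U)].
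\end{equation}
In particular, $e^{\kappa z}\P(\tM\le-z)\to\Q(A)/(\kappa m)$.

To see that this limit is positive, let $I$ be the set of particles in $[-z-1,-z]$. For $u\in I$, the set $\{v:V(v)\le V(u)+1\}$ contains $I$. Hence
\[
\ind{\tM\le-z}\ge\sum_{u\in I}\frac1{\#\{v\in\T:V(v)\le V(u)+1\}} .
\]
Lemmas \ref{lem:mto} and \ref{lem:renewal}(ii) then give
\[
e^{\kappa z}\P(\tM\le-z)\ge e^{-\kappa}\,\EQ\Big[\sum_{n\ge0}\frac{\ind{0\le S_n-z\le1}}{\en_n((-\infty,1])}\Big]\longrightarrow\frac{e^{-\kappa}}m\,\EQ\Big[\frac1{\en_*((-\infty,1])}\Big],
\]
which is positive by Lemma \ref{lem:as}(i). So $\Q(A)>0$, and we may define
\begin{equation}\label{eq:explicit}
c_{\tM}:=\frac{\Q(A)}{\kappa\,\psi'(\kappa)},\qquad \P\big((\en_\infty,Z)\in\cdot\,\big):=\Q\big((\en_*,Z_*)\in\cdot\mid A\big).
\end{equation}

Divide \eqref{eq:limit} by $c_{\tM}$. Each of the three groups of coordinates, tested by $h$, $\phi$ and $\chi$, converges in law in a Polish space. So the joint laws are tight along any sequence $z\to\infty$. The product form of \eqref{eq:limit} identifies every limit point as the law in the theorem, with the stated independence. \qed

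\subsection{Three recursions: proof of Lemma \ref{lem:as}}\label{sec:as}
Let $W^{(v)}_\infty$ and $D^{(v)}_\infty$ be the martingale limits of the subtree rooted at $v$. Split $W_n$ and $D_n$ at generation one and pass to the limit in $L^1$. This gives, $\P$-a.s.,
\begin{equation}\label{eq:split}
W_\infty=\sum_{|v|=1}a_vW_\infty^{(v)},\qquad D_\infty=\sum_{|v|=1}a_v\big(D^{(v)}_\infty+\ell_vW^{(v)}_\infty\big).
\end{equation}
By absolute continuity, \eqref{eq:split} also holds $\Q$-a.s.\ in $\T_n$. For $n\ge1$, let $B_n$ and $B'_n$ be the contributions of the unmarked children of the root of $\beta_n$ to these two sums. Let $B''_n$ be the sum of $a_v^\theta$ over all unmarked vertices of $\beta_n$. The triples $(B_n,B'_n,B''_n)$ are i.i.d. The marked child has $a_v=e^{X_n}$ and $\ell_v=X_n-\psi'(1)$, and its subtree is $\T_{n-1}$. Hence
\begin{align}
\textstyle\int e^{-\theta x}\en_n(\mathrm dx)&=\textstyle\int e^{-\theta x}\en_{n-1}(\mathrm dx)+e^{-\theta S_n}B''_n,\label{eq:r1}\\
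Z_n&=Z_{n-1}+e^{-S_n}B_n,\label{eq:r2}\\
Z'_n&=Z'_{n-1}+(X_n-\psi'(1))Z_{n-1}+e^{-S_n}B'_n.\label{eq:r3}
\end{align}

We claim that the last terms of these three lines are a.s.\ absolutely summable in $n$. Under $\P$, the variable
\[
H:=\sum_{v\in\T}a_v^\theta+\sum_{|v|=1}a_v\big(|D^{(v)}_\infty|+(1+|\ell_v|)W^{(v)}_\infty\big)\ge1
\]
is integrable, by \eqref{eq:theta}, Assumption \ref{A1} and Proposition \ref{prop:series}. So $\ln H$ has moments of all orders. By \eqref{eq:block}, H\"older's inequality and $W_1\in L^p$,
\[
\EQ\big[\ln_+(B_1+|B'_1|+B''_1)\big]\le\E\Big[\sum_{|v|=1}a_v^\kappa\,\ln H\Big]\le\E[W_1^\kappa\ln H]<\infty .
\]
The Borel--Cantelli lemma gives $B_n+|B'_n|+B''_n\le e^{o(n)}$ a.s. Since $S_n/n\to m>0$ a.s., the claim follows.

By \eqref{eq:r1}, and \eqref{eq:theta} for $\T_0$, we get $\int e^{-\theta x}\en_*(\mathrm dx)<\infty$. This proves (i).

By \eqref{eq:r2}, $Z_n$ increases to a finite limit $Z_*$. Under $\P$, the root has at least two children with positive probability, as $\psi(0)>0$. Also $\P(W_\infty>0)>0$, as $\E[W_\infty]=1$. Thus $\Q(B_1>0)>0$, so a.s.\ some $B_n$ is positive. This proves (ii).

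Finally, \eqref{eq:r3} gives
\[
\frac{Z'_n}n=\frac1n\sum_{k=1}^n(X_k-\psi'(1))Z_{k-1}+O(1/n)\qquad\text{a.s.}
\]
Since $Z_k\to Z_*$, the strong law of large numbers for $(X_k)$ and $(|X_k|)$ proves (iii). \qed

\section{Proofs of Theorems \ref{thm:3} and \ref{thm:4}}\label{sec:5}

Both theorems follow from one limit formula. Put
\[
\Xi_x:=\Big(\en^{\tM},\frac{W_\infty}x,\frac{D_\infty}{x\ln x},\tM+\ln x\Big),\qquad \Xi(t):=\big(\en_\infty,e^tZ,\lambda e^tZ,-t\big),
\]
and note that
\[
\frac{W_\infty}{x}=e^{-(\tM+\ln x)}\,\W^{\tM},\qquad \frac{D_\infty}{x\ln x}=e^{-(\tM+\ln x)}\,\frac{\D^{\tM}}{|u^*|}\,\frac{|u^*|}{\ln x}.
\]
Fix $L\ge0$ and apply Theorem \ref{thm:2} with $z=\ln x-L$. The event $\{\tM+\ln x\le L\}$ has probability asymptotic to $c_{\tM}e^{\kappa L}x^{-\kappa}$. Given this event, $|u^*|/\ln x\to1/m$ in probability, so $\Xi_x\Rightarrow\Xi(U-L)$.

Let $\Gamma_a$ be the set where the second coordinate is at least $a$, and $\Gamma'$ the set where the third is at least $1$. Both are continuity sets for $\Xi(U-L)$, because $e^UZ$ has no atoms. Let $\Gamma$ be one of these sets, and let $h\ge0$ be bounded and continuous. Then
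\begin{equation}\label{eq:L}
\lim_{x\to\infty}x^\kappa\,\E\big[(h\mathbf 1_\Gamma)(\Xi_x);\ \tM+\ln x\le L\big]=c_{\tM}\int_{-L}^\infty\kappa e^{-\kappa t}\,\E\big[(h\mathbf 1_\Gamma)(\Xi(t))\big]\d t .
\end{equation}
If $\Gamma$ is $\Gamma_1$ or $\Gamma'$, then by \eqref{eq:loc2} the event $\{\tM+\ln x>L\}$ would add at most $C_*\|h\|_\infty e^{-\delta_0L}$ to the left side, for every $x\ge e$. Letting $L\to\infty$, we obtain for these two sets
\begin{equation}\label{eq:full}
\lim_{x\to\infty}x^\kappa\,\E\big[(h\mathbf 1_\Gamma)(\Xi_x)\big]=c_{\tM}\int_{\R}\kappa e^{-\kappa t}\,\E\big[(h\mathbf 1_\Gamma)(\Xi(t))\big]\d t .
\end{equation}
The same bound with $L=0$ shows that this limit is finite.

\subsection{Tails: proof of Theorem \ref{thm:3}}
Take $h=1$. For $L=0$ and $\Gamma=\Gamma_a$, the limit \eqref{eq:L} equals $c_{\tM}\P(e^UZ\ge a)=\gamma(a)$. For $\Gamma_1$ and $\Gamma'$, formula \eqref{eq:full} reads
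\[
x^\kappa\,\P(W_\infty\ge x)\to c_{\tM}\E[Z^\kappa]=C_0<\infty,\qquad x^\kappa\,\P(D_\infty\ge x\ln x)\to C_0\lambda^\kappa .
\]
If $y=x\ln x$, then $x\sim y/\ln y$. This gives the tail of $D_\infty$. \qed

\subsection{Conditioning on a large martingale limit: proof of Theorem \ref{thm:4}}
In \eqref{eq:full}, take $\Gamma=\Gamma_1$ and substitute $s=t+\ln Z$. After division by $x^\kappa\P(W_\infty\ge x)\to c_{\tM}\E[Z^\kappa]$, we find
\[
\lim_{x\to\infty}\E\big[h(\Xi_x)\mid W_\infty\ge x\big]=\E\Big[\frac{Z^\kappa}{\E[Z^\kappa]}\int_0^\infty\kappa e^{-\kappa s}\,h\big(\en_\infty,e^s,\lambda e^s,\ln Z-s\big)\d s\Big].
\]
This is the law in the statement. \qed

\appendix
\section{}

\subsection{Renewal theory: proof of Lemma \ref{lem:renewal}}\label{app:renewal}
We use two classical facts about a random walk $S$ whose steps have mean $m>0$ and variance $\sigma^2\in(0,\infty)$. See \cite[Section XI.9]{Fel71} and \cite[Chapter 3]{Gut09}.
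\begin{enumerate}
\item[(R1)] If the steps are non-arithmetic and $f$ is directly Riemann integrable, then $R(y):=\EQ[\sum_{n\ge0}f(S_n-y)]\to\frac1m\int f$ as $y\to\infty$.
\item[(R2)] Let $T(y):=\inf\{n:S_n>y\}$. As $y\to\infty$, we have $T(y)/y\to1/m$ a.s., and $(T(y)-y/m)/\sqrt y$ converges in law to a centred Gaussian variable with variance $\sigma^2/m^3$.
\end{enumerate}

\begin{proof}[Proof of (i)]
By the strong Markov property at the first visit to $[y,y+1]$, the number of visits is stochastically dominated by $\sum_n\ind{S_n\le1}$. The $L^2$ norm of this sum is at most $\sum_n\Q(S_n\le1)^{1/2}$. This is finite, since
\[
\Q(S_n\le1)\le\EQ\big[e^{(\kappa-\theta)(1-S_n)}\big]=e^{\kappa-\theta+n\psi(\theta)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
The function $f$ is directly Riemann integrable. By (i), the sums $\sum_n|f(S_n-z)|$, $z\in\R$, are bounded in $L^2$. In particular $R$ is bounded. For $z>1$, let
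\[
\tau:=T(z-z^{1/4}),\qquad \tau':=\max\{n:S_n\le z+z^{1/4}\}.
\]
Then, as $z\to\infty$,
\begin{equation}\label{eq:tau}
z-S_\tau\to\infty\ \text{ a.s.},\qquad (\tau'-\tau)_+/\sqrt z\to0\ \text{ in probability}.
\end{equation}
For the first limit, note that $z-S_\tau\ge z^{1/4}-X_\tau$ and $\tau\sim z/m$, while $X_n=o(n^{1/4})$ a.s.\ because $X_1\in L^4$. For the second, the strong Markov property shows that $(\tau'-\tau)_+$ is stochastically dominated by $\max\{n:S_n\le2z^{1/4}\}$. This is a.s.\ $O(z^{1/4})$ by the strong law.

Let $\cG_n:=\sigma(\T_0,\beta_1,\dots,\beta_n)$. Fix $k$ and set $Y':=\EQ[Y\mid\cG_k]$. Since $\tau\to\infty$, $Y_n\to Y$ and $\phi$ is Lipschitz, \eqref{eq:tau} and bounded convergence give
\[
\limsup_{z\to\infty}\Big\|\max_{\tau\le n\le\tau'}\big|Y_n\phi(g_z(n))-Y'\phi(g_z(\tau))\ind{\tau>k}\big|\Big\|_2\le\|Y-Y'\|_2,
\]
where an empty maximum is $0$. For $n<\tau$ we have $f(S_n-z)=0$. For $n>\tau'$ we have $S_n-z>z^{1/4}$, so $\EQ[\sum_{n>\tau'}|f(S_n-z)|]\to0$ by (i). By the Cauchy--Schwarz inequality, the expectation in the lemma therefore differs from
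\[
J_z:=\EQ\Big[Y'\phi(g_z(\tau))\ind{\tau>k}\sum_{n\ge\tau}f(S_n-z)\Big]=\EQ\big[Y'\phi(g_z(\tau))\ind{\tau>k}\,R(z-S_\tau)\big]
\]
by at most $C'\|Y-Y'\|_2+o(1)$, with $C'$ independent of $k$. The equality here is the strong Markov property at $\tau$.

By (R1) and \eqref{eq:tau}, $R(z-S_\tau)\to\frac1m\int f$ a.s.\ and boundedly. Given $\cG_k$, on $\{\tau>k\}$, the time $\tau-k$ has the law of $T(y)$ with $y=z-z^{1/4}-S_k=z+o(\sqrt z)$. So (R2), with $\sigma^2=\psi''(\kappa)$, gives $\EQ[\phi(g_z(\tau))\ind{\tau>k}\mid\cG_k]\to\E[\phi(G)]$ a.s. Consequently
\[
J_z\to\EQ[Y]\;\E[\phi(G)]\;\frac1m\int f .
\]
Finally, $\|Y-Y'\|_2\to0$ as $k\to\infty$ by martingale convergence.
\end{proof}

\subsection{Martingale inequalities: proof of Lemma \ref{lem:burk}}\label{app:mart}
Let $(d_i)$ be a finite sequence of martingale differences for a filtration $(\mathcal H_i)$. The inequalities of von Bahr and Esseen \cite[Theorem 2]{vBE65} and of Burkholder and Rosenthal \cite[Theorem 21.1]{Bur73} state that
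\begin{align*}
\E\Big|\sum_id_i\Big|^q&\le2\sum_i\E|d_i|^q,&&1<q\le2,\\
\E\Big|\sum_id_i\Big|^q&\le C_q\,\E\Big[\Big(\sum_i\E[d_i^2\mid\mathcal H_{i-1}]\Big)^{q/2}\Big]+C_q\sum_i\E|d_i|^q,&&q>2.
\end{align*}
Let $u_1,u_2,\dots$ be the enumeration of $\UH$. Take $\mathcal H_i:=\sigma(\L_{u_1},\dots,\L_{u_i})$ and $d_i:=c_{u_i}\zeta_{u_i}$. Then $c_{u_i}$ is $\mathcal H_{i-1}$-measurable and $\zeta_{u_i}$ is independent of $\mathcal H_{i-1}$. So the $d_i$ are martingale differences, and $\sum_i\E|d_i|^q=\|\zeta_\rho\|_q^q\,\E[|c|_q^q]$. For $q>2$ we also have $|c|_q\le|c|_2$ and $\sum_i\E[d_i^2\mid\mathcal H_{i-1}]\le\|\zeta_\rho\|_q^2\,|c|_2^2$.

This proves the bound for $c$ restricted to any finite set of words. By dominated convergence, the $L^q$ norm of the sum over a finite subset of $\{u_i:i>k\}$ then tends to $0$ as $k\to\infty$, uniformly in the subset. This gives unconditional convergence in $L^q$, and the bound for the whole series. The martingale convergence theorem gives a.s.\ convergence. \qed

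\end{document}
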